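\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Tangent cones and the conic of a general Poncelet curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
We give a short elementary proof of Toma's theorem that the map
$(S,C)\mapsto C$ from Poncelet pairs to Poncelet curves is birational in every
degree $c\ge 5$. Comparing tangent cones at a single point, we show that the
curves which are Poncelet related to two given conics form a family of
dimension at most three, whatever their degree.
}

\section*{Introduction}
Let $S$ be a smooth conic in the complex projective plane. Each reduced divisor
of degree $c+1$ on $S$ determines a complete polygon, formed by the tangents at
its points. As the divisor runs through a pencil, the vertices of the polygon
sweep out a curve $C$ of degree $c$. One calls $C$ a Poncelet curve and $(S,C)$
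a Poncelet pair. These curves go back to Darboux (\cite{D}); the standard
modern account is Trautmann's (\cite{T}).

Toma proved in \cite{To} that a general Poncelet curve of degree $c\ge 5$
determines its conic. He shows that the curves belonging to two given conics
depend on at most $c$ parameters, and concludes by counting dimensions. The
bound comes from a linear projection, an analysis of reducible Poncelet curves
and an induction on $c$. It is too weak for $c=5$, where six further cases have
to be examined. Le Potier and Tikhomirov (\cite{LT}) later proved that Barth's
morphism is generically injective for $c\ge 4$. This covers Poncelet quartics,
but for $c\ge 5$ the sheaves giving Poncelet curves form a proper closed subset
of the moduli space, and for these \cite{LT} refers to \cite{To}. We know of no
other proof of Toma's theorem.

Here we keep Toma's final dimension count, but replace his bound $c$ by the
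sharp bound $3$, which settles all $c\ge 5$ at once. The reason for it is
local. If a Poncelet curve has fourfold contact with its conic, then the
tangent to the conic is a repeated line of the tangent cone of the curve. Away
from the conic, only tangents to the conic can be repeated in this way. So a
curve belonging to two conics never has fourfold contact with one of them at a
general point, although such contact imposes only four linear conditions.

Our one tool is the classical equation of $C$ as a Bezoutian, which is recalled
with its proof in the first paragraph. The singular points of Poncelet curves
have been studied before by Maruyama, Trautmann and Vall\`es (see \cite{T}, and
\cite{LT}, \S 5, with the references given there). Our two lemmas are simple
computations of the same kind. What we believe to be new is their use to
compare two conics, and the resulting bound.

\section{Preliminaries}
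Fix $c\ge 2$. We write $\PP^N$ for the space of plane curves of degree $c$, and
$U\subset\PP^5$ for the set of smooth conics.

Let $S\in U$ and let $\Lambda$ be a pencil of divisors of degree $c+1$ on $S$.
If $\Lambda$ has no base points, $C(\Lambda)$ denotes the reduced curve swept
out by the pairwise intersections of the tangents at the points of a member of
$\Lambda$. In general, $C(\Lambda)$ is the curve of the moving part of
$\Lambda$ plus the tangents at the base points, counted with multiplicity. As
in \cite{T} and \cite{To}, the curves $C(\Lambda)$ are said to be
{\bf Poncelet related to} $S$, and the pairs $(S,C(\Lambda))$ are the
{\bf Poncelet pairs}. We denote by $Pon_{c,S}\subset\PP^N$ the set of curves
Poncelet related to $S$, by $Pon_{c,U}\subset U\times\PP^N$ the set of Poncelet
pairs, and by $Pon_c$ the image of $Pon_{c,U}$ in $\PP^N$.

Given two distinct points of $S$, there are affine coordinates $(u,v)$ in which
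$S$ is the parabola $u^2=4v$, the tangent at the first point is the line at
infinity, and the second point is the origin. Parametrize $S$ by
$t\mapsto(2t,t^2)$. The tangent at the point with parameter $t$ is
$$
d_t:\quad v-tu+t^2=0,
$$
and for $x\ne y$ the lines $d_x$ and $d_y$ meet at $(x+y,xy)$.

The pencil $\Lambda$ is spanned by two linearly independent polynomials $f,g$
of degree at most $c+1$. Define $F(u,v)$ by
\begin{equation}\label{bez}
F(x+y,xy)=\frac{f(x)g(y)-g(x)f(y)}{x-y}.
\end{equation}
The right-hand side is a nonzero symmetric polynomial of degree at most $c$ in
each variable. So $F$ is a nonzero polynomial of total degree at most $c$, and
we regard it as the equation of a projective curve of degree $c$.

This curve is $C(\Lambda)$. Indeed, a base point $t$ splits off the factor
$(x-t)(y-t)=v-tu+t^2$, which is the equation of $d_t$. A base point at infinity
lowers the bounds on the degrees of $f$, $g$ and $F$ by one, and so splits off
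the line at infinity. We may thus assume that there are no base points. Then
$F$ vanishes on $C(\Lambda)$, because the numerator in (\ref{bez}) vanishes
whenever $x$ and $y$ lie in one member of $\Lambda$. As the general member is
reduced, $C(\Lambda)$ meets a general tangent in $c$ distinct points. Hence $F$
is its equation.

\medskip
{\it Remarks.}
\begin{enumerate}
\item[1.1] The map $f\wedge g\mapsto F$ is linear and injective. Therefore
$Pon_{c,S}$ is the Grassmannian of lines in $\PP^{c+1}$ in its Pl\"ucker
embedding (cf.\ \cite{T}). In particular it is closed in $\PP^N$, irreducible
and of dimension $2c$.
\item[1.2] The group $PGL_3$ preserves $Pon_{c,U}$ and is transitive on $U$. So
$Pon_{c,U}$ is a bundle over $U$ with fiber $Pon_{c,S}$, and is an irreducible
variety of dimension $2c+5$.
\item[1.3] By the {\bf initial form} of a power series we mean its nonzero
homogeneous part of lowest degree. The tangent cone of a curve $C$ at a point
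$P$ is given by the initial form of a local equation, and may be computed in
any local analytic coordinates centered at $P$. We call a line through $P$ a
{\bf repeated tangent} of $C$ at $P$ if it occurs at least twice in this cone.
The curve need not be reduced.
\end{enumerate}

\section{Generic uniqueness of the conic}
{\bf Theorem.}
{\it (Toma) For every $c\ge 5$ the map $Pon_{c,U}\to Pon_c$,
$(S,C)\mapsto C$, is birational.}

\medskip
We deduce it from the following estimate.

\medskip
{\bf Proposition.}
{\it For any two distinct smooth conics $S$ and $S'$,
$$
\dim\,(Pon_{c,S}\cap Pon_{c,S'})\le 3 .
$$}

{\it Proof of the Theorem.} Consider the triples $(S,S',C)$ with $S\ne S'$ and
$C\in Pon_{c,S}\cap Pon_{c,S'}$. By the Proposition they form an algebraic set
of dimension at most $5+5+3=13$. For $c\ge 5$ we have $13<2c+5$, so the pairs
$(S,C)$ occurring in such triples are not dense in $Pon_{c,U}$. Every other
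pair is the only point of its fiber. Thus the map is generically injective,
hence birational, since we are in characteristic zero.
\hfill$\Box$

\medskip
For the Proposition we look at the tangent cones of a Poncelet curve, first off
its conic and then on it.

\medskip
{\bf Lemma 2.1}
{\it Let $(S,C)$ be a Poncelet pair and $P\in C$ a point not on $S$. Then every
repeated tangent of $C$ at $P$ is tangent to $S$.}

\medskip
{\it Proof.} Choose the line at infinity so that it misses $P$. Then
$P=(x_0+y_0,x_0y_0)$ with $x_0\ne y_0$. The map $(x,y)\mapsto(x+y,xy)$ has
Jacobian $x-y$, so $\xi=x-x_0$ and $\eta=y-y_0$ are local coordinates at $P$.
Their axes are the tangents $d_{x_0}$ and $d_{y_0}$ to $S$. By (\ref{bez}), a
local equation of $C$ is
$$
f(x)g(y)-g(x)f(y).
$$
Choose the basis $f,g$ of the pencil so that $f$ and $g$ have different orders
at $x_0$. The initial forms of the two products are then monomials in
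$\xi,\eta$ with different exponents of $\xi$, and cannot cancel. So the initial
form of the difference is either a monomial or, when the two monomials have the
same degree,
$$
\xi^i\eta^j(\alpha\xi^n+\beta\eta^n)\qquad\mbox{with }\alpha\beta\ne0,\ n\ge 1.
$$
In both cases no linear factor other than $\xi$ and $\eta$ can be repeated.
\hfill$\Box$

\medskip
{\bf Lemma 2.2}
{\it Let $(S,C)$ be a Poncelet pair and $P\in S$ a point with intersection
multiplicity $(C\cdot S)_P\ge 4$. Then the tangent to $S$ at $P$ is a repeated
tangent of $C$ at $P$.}

\medskip
{\it Proof.} Take $P$ as the origin, so that the tangent in question is $v=0$.
Choose a basis $f,g$ of the pencil with initial forms $t^a,t^b$, where $a>b$.
By (\ref{bez}), the initial form of $F(x+y,xy)$ is
$$
H(x,y)=(xy)^b\,\frac{x^{a-b}-y^{a-b}}{x-y},
$$
of degree $k=a+b-1$. Since $H(t,t)=(a-b)t^k$, the polynomial $F(2t,t^2)$ has
order $k$ at $t=0$. Thus $k=(C\cdot S)_P\ge 4$.

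Give the monomial $u^iv^j$ the weight $i+2j$. The substitution $u=x+y$, $v=xy$
is injective and turns weight into degree. So every monomial of $F$ has weight
at least $k$, and the terms of weight $k$ add up to $H$. Now $H$ is not
divisible by $u^2=(x+y)^2$, because $x^{a-b}-y^{a-b}$ has no repeated factor.
Hence $F$ contains a monomial $u^ev^m$ with $e\le 1$ and $e+2m=k$. From
$k\ge 4$ we get $m\ge 2$.

Any monomial $u^iv^j$ of the initial form of $F(u,v)$ satisfies $i+j\le e+m$,
and therefore
$$
j=(i+2j)-(i+j)\ \ge\ (e+2m)-(e+m)=m\ \ge\ 2 .
$$
So $v^2$ divides this initial form.
\hfill$\Box$

\medskip
{\it Proof of the Proposition.} Two distinct smooth conics have finitely many
common points and, by duality, finitely many common tangents. Choose a point
$P\in S\setminus S'$ such that the tangent $d$ to $S$ at $P$ is not tangent to
$S'$. The curves of degree $c$ whose equation, restricted to $S$, vanishes to
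order at least $4$ at $P$ form a linear subspace $M\subset\PP^N$ of codimension
at most $4$.

Suppose that a curve $C\in M$ is Poncelet related to both conics. By Lemma 2.2
for $(S,C)$, the line $d$ is a repeated tangent of $C$ at $P$. By Lemma 2.1 for
$(S',C)$, it is then tangent to $S'$, contrary to the choice of $P$.

So $Pon_{c,S}\cap Pon_{c,S'}$, which is closed in $\PP^N$ by Remark 1.1, does
not meet $M$. But every closed subset of $\PP^N$ of dimension at least $4$
meets $M$.
\hfill$\Box$

\medskip
{\it Remark.} The bound of the Proposition is attained for all $c\ge 2$ and all
$S\ne S'$. For $c=2$ we are intersecting two hypersurfaces of $\PP^5$. For
larger $c$, add a common tangent of $S$ and $S'$, taken $c-2$ times, to the
conics in this intersection. In particular the dimension count cannot reach
$c=4$, where $2c+5=13$. That case lies outside Toma's theorem and is treated in
\cite{LT}.

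\end{document}
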